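\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Lin}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\title{\bf A short construction of non simple blow ups\\
for the Nirenberg problem on half spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Ahmedou and Ben Ayed proved that, on half spheres of dimension $n\ge5$, the
subcritical approximation of the Nirenberg problem has solutions of bounded
energy in which several bubbles collapse onto one boundary point. We give a
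short, self-contained proof of this theorem, including its bound on the Morse
index. The same proof covers several clusters, interior bubbles and a non zero
weak limit. The linearized operator is inverted by writing it, up to a small
error, as a product of one-bubble operators. One pointwise Taylor formula
controls all nonlinear errors, the leading terms are read off by scaling, and
one application of Schauder's theorem produces the solution.

\medskip
\centerline{\bf AMS subject classification: 35B44, 35J61, 58J05.}

\tableofcontents

\section{Introduction and statement of the results}

Which functions $K$ are scalar curvatures of metrics conformal to the round
metric $g_0$ of $\Sn$? For $n\ge3$, and after normalizing $K$, this question of
Nirenberg asks for a positive solution of
\[
Lu=Ku^p,\qquad L:=-\Delta_{g_0}+\frac{n(n-2)}4,\qquad p:=\frac{n+2}{n-2}.
\]
Because $p$ is critical, it is customary to replace it by $p-\e$ and to follow
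the solutions as $\e\to0$. On the closed sphere, for generic $K$, each blow up
point then carries a single bubble. See \cite{SZ,Li} for $n=3,4$, and \cite{MM}
for solutions of bounded energy when $n\ge5$.

On the half sphere $\Sn_+$, with outer normal $\nu$, the corresponding problem
with minimal boundary is
\[
(\mathcal P_\e)\qquad Lu=Ku^{p-\e},\quad u>0\quad\text{in }\Sn_+,\qquad
\partial_\nu u=0\quad\text{on }\partial\Sn_+ .
\]
For $n=3$ the blow up points are again generically simple \cite{Li2,DMA}.
Ahmedou and Ben Ayed \cite{AB} discovered that this fails for $n\ge5$. Let $K_1$
be the restriction of $K$ to $\partial\Sn_+$. For a critical point $z$ of $K_1$
and distinct vectors $\xi_1,\dots,\xi_q\in T_z\partial\Sn_+$, they introduced the
Kirchhoff--Routh type function
\[
\mathcal F_{z,q}(\xi_1,\dots,\xi_q):=\frac12\sum_{i}D^2K_1(z)(\xi_i,\xi_i)
+\sum_{i<j}\frac1{|\xi_i-\xi_j|^{n-2}} .
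\]
Put $c_0:=(n(n-2))^{(n-2)/4}$ and
$S_n:=c_0^{p+1}\int_{\R^n_+}(1+|x|^2)^{-n}dx$, and let $B_r(z)$ denote a geodesic
ball of $\Sn_+$. The Morse index of a solution is the largest dimension of a
subspace of $H^1(\Sn_+)$ on which the second variation of the energy is negative
definite. The main theorem of \cite{AB} is the following.

\begin{thm}\label{t:one}
Let $n\ge5$ and $0<K\in C^2(\overline{\Sn_+})$. Let $z$ be a non degenerate
critical point of $K_1$ with $\partial_\nu K(z)>0$, let $m\ge2$, and suppose that
$\mathcal F_{z,m}$ has a non degenerate critical point. Then for every small
$\e>0$ problem $(\mathcal P_\e)$ has a solution $u_\e$ of Morse index at least
$m$, and
\[
\lim_{r\to0}\lim_{\e\to0}\int_{B_r(z)}Ku_\e^{\frac{2n}{n-2}}
=m\,\frac{S_n}{K(z)^{(n-2)/2}} .
\]
\end{thm}

The other constructions of \cite{AB} cost only a few more lines, so we prove all
of them at once. A solution $\omega$ of $(\mathcal P_0)$ is \emph{non degenerate}
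if $L-pK\omega^{p-1}$, with the Neumann condition, has trivial kernel.

\begin{thm}\label{t:all}
Let $n\ge5$, $0<K\in C^2(\overline{\Sn_+})$, and $m,\ell\ge0$ with $m+\ell\ge1$.
Assume the following.
\begin{itemize}
\item[(a)] $z_1,\dots,z_m$ are distinct non degenerate critical points of $K_1$
with $\partial_\nu K(z_i)>0$. The $q_i$ are positive integers, and
$\mathcal F_{z_i,q_i}$ has a non degenerate critical point whenever $q_i\ge2$.
\item[(b)] $y_1,\dots,y_\ell$ are distinct interior non degenerate critical
points of $K$ with $\Delta K(y_i)<0$.
\item[(c)] $\omega$ is either $0$ or a non degenerate solution of
$(\mathcal P_0)$. If $\omega\ne0$ and $\ell\ge1$, then $n\ge7$.
\end{itemize}
Then for every small $\e>0$ problem $(\mathcal P_\e)$ has a solution $u_\e$ of
Morse index at least $N:=q_1+\dots+q_m+\ell$, such that
$u_\e\rightharpoonup\omega$ in $H^1(\Sn_+)$ and
\[
\lim_{r\to0}\lim_{\e\to0}\int_{B_r(z_i)}Ku_\e^{\frac{2n}{n-2}}
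=\frac{q_iS_n}{K(z_i)^{\frac{n-2}2}},\qquad
\lim_{r\to0}\lim_{\e\to0}\int_{B_r(y_i)}Ku_\e^{\frac{2n}{n-2}}
=\frac{2S_n}{K(y_i)^{\frac{n-2}2}} .
\]
\end{thm}

\begin{remark}\rm
Theorem \ref{t:one} is the case of one boundary point, with $\ell=0$ and
$\omega=0$. A reader who wants only that case may ignore the interior bubbles and
the index $0$ below. When all $q_i=1$ one obtains the simple blow ups of
\cite{AB}, that is, those with the energy of one bubble at each point. The
theorems are stated in \cite{AB} for smooth $K$; class $C^2$ is enough here.
\end{remark}

The only earlier proof of these theorems that we know is that of \cite{AB}. It
follows Bahri \cite{B} and Bahri--Li--Rey \cite{BLR}, and the same scheme is used
in the later related papers \cite{ABE,BE}; a converse is proved in \cite{AB2}.
That proof parametrizes a neighborhood at infinity by projected bubbles with free
amplitudes. It quotes the non degeneracy of a multi-bubble quadratic form and the
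interaction estimates of \cite{B}, expands the gradient term by term in each
parameter, and estimates Lagrange multipliers. None of these steps is needed
here. They are replaced by three observations.
\begin{enumerate}
\item The compact operators $A_j$ attached to different bubbles satisfy
$\|A_iA_j\|\to0$. Hence $I-\sum A_j=\prod(I-A_j)+o(1)$, and each factor is
conjugate to a fixed invertible operator. This is the whole linear theory, with
or without a weak limit, and it involves no orthogonality conditions.
\item At each point, one Taylor expansion around the largest bubble bounds both
the error of the equation and the error of the finite dimensional system in terms
of a single function $\Theta$.
\item The two integrals that remain are limits, found by rescaling. Only the
signs of their constants matter.
\end{enumerate}
Besides textbook facts (the theorems of Sobolev, Rellich, Fredholm and Schauder,
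elliptic regularity and the maximum principle), we use only that the eigenvalue
$n$ of $-\Delta_{g_0}$ on $\Sn$ has multiplicity $n+1$.

Several ingredients are borrowed. The statements, the scales and the function
$\mathcal F_{z,q}$ are those of \cite{AB}; for clusters in Yamabe type equations
see also \cite{PV,TV}. Reflection across the boundary is classical, and so is an
ansatz without free amplitudes (see the survey \cite{P}). Adding a projection to
remove a kernel is Schmidt's device \cite{VT}. The decoupling in the first
observation is modelled on the treatment of distant potential wells in spectral
theory, as in \cite{KS}. Elementary inequalities for sums of bubbles go back to
\cite{B}, and formulas \eqref{e:poh} below are Pohozaev type identities for one
bubble. Finding the parameters and the correction together by Schauder's theorem
is common in gluing constructions, see for instance \cite{SWZ}. Our contribution
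is the short argument obtained by combining them.

Section 2 introduces the approximate solutions and inverts the linearized
operator. Section 3 expands the gradient, and Section 4 finds a non degenerate
zero of the limiting system. The theorems are proved in Section 5. Two integral
estimates are proved in the Appendix.

\section{Variational framework and preliminaries}

\subsection{Reflection and stereographic projection}

Extend $K$ and $\omega$ evenly to $\Sn$, and project stereographically from a
point of $\partial\Sn_+$ other than the $z_i$. Then $\Sn_+$ becomes $\{x_n>0\}$,
and \emph{even} and \emph{odd} will refer to the variable $x_n$. In these
coordinates $K$ is of class $C^2$, with bounded derivatives, on each closed half
space. In particular $K$ and $\partial_1K,\dots,\partial_{n-1}K$ are Lipschitz on
$\R^n$.

Let $\rho:=(2/(1+|x|^2))^{(n-2)/2}$, and let $H:=\mathcal D^{1,2}(\R^n)$ with
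$\langle v,v'\rangle:=\int\nabla v\cdot\nabla v'$ and norm $\|\cdot\|$. We write
$\|\cdot\|_s$ for the norm of $L^s(\R^n)$. Multiplication by $\rho$ is an isometry
from $H^1(\Sn)$, with the scalar product given by $L$, onto $H$, and it preserves
the $L^{p+1}$ norm. It turns the equation into
\[
-\Delta u=f(u),\qquad f(u):=K_\e\,u_+^{p-\e},\qquad K_\e:=K\rho^\e .
\]
The operator $\Gr:=(-\Delta)^{-1}$ is bounded from $L^{2n/(n+2)}$ to $H$, and
\[
I_\e(u):=\frac12\|u\|^2-\frac1{p+1-\e}\int K_\e u_+^{p+1-\e},
\qquad \nabla I_\e(u)=u-\Gr f(u).
\]
For small $\e>0$ the map $u\mapsto\Gr f(u)$ is continuous and compact, by
Rellich's theorem on $\Sn$. If $u\ne0$ is an even critical point of $I_\e$, then
$u/\rho$ is $C^2$ on $\Sn$ by subcritical regularity, and positive by the maximum
principle. Being even, it solves $(\mathcal P_\e)$. So we look for such critical
points.

\subsection{The approximate solutions}

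The maps $g_{a,\mu}v:=\mu^{-(n-2)/2}v((\cdot-a)/\mu)$ are unitary on $H$. Put
$\delta:=c_0(1+|x|^2)^{-(n-2)/2}$ and $\delta_{a,\mu}:=g_{a,\mu}\delta$, so that
$-\Delta\delta_{a,\mu}=\delta_{a,\mu}^p$.

Let $\bar a_1,\dots,\bar a_N$ be the list of the points $z_i$, each repeated $q_i$
times, and of the points $y_i$. Write $i\sim j$ if $i\ne j$ and
$\bar a_i=\bar a_j$. For $1\le j\le N$ set $a_j:=\bar a_j+d_j\xi_j$, where
\[
\begin{array}{llll}
\mu_j:=\e\,t_j,& d_j:=\e^{(n-2)/n},& \xi_j\in\R^{n-1}\times\{0\}
&\text{for a boundary point }\bar a_j,\\[2pt]
\mu_j:=\e^{1/2}t_j,& d_j:=\e^{1/2},& \xi_j\in\R^n
&\text{for an interior point }\bar a_j.
\end{array}
\]
The parameter $\theta:=(t_j,\xi_j)_{j\le N}$ varies in the open set $\Omega$ where
all $t_j>0$, and $\xi_i\neq\xi_j$ for $i\sim j$. The indices $N+1,\dots,N+\ell$
are given to the mirror images of the interior data $(\bar a_j,a_j,\mu_j)$. Define
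\[
\kappa_j:=K(\bar a_j),\qquad U_j:=\kappa_j^{-(n-2)/4}\delta_{a_j,\mu_j}
\qquad(1\le j\le N+\ell).
\]
If $\omega\ne0$ we add an index $0$, with $U_0:=\rho\omega$, $\kappa_0:=K$,
$a_0:=0$ and $\mu_0:=1$. Then for every index
\[
-\Delta U_j=\kappa_jU_j^p=V_jU_j,\qquad V_j:=\kappa_jU_j^{p-1}.
\]
The approximate solution is the even function $W:=\sum_jU_j$. Corrections will be
taken in the ball of $H$ of radius
\[
\eta:=\e\ln^2\e\quad\text{if }n\ne7,\qquad
\eta:=\e^{7/8}\ln^2\e\quad\text{if }n=7 .
\]
Since $n\ge5$,
\begin{equation}\label{e:scales}
\eta^2=o(\e),\qquad \eta^2=o(\mu_jd_j),\qquad \mu_j^{(n-2)/2}=o(d_j)
\qquad(1\le j\le N);
\end{equation}
note that $\mu_jd_j$ is of order $\e^{2-2/n}$ or $\e$.

\medskip\noindent
{\bf Convention.} All constants $C$ and all symbols $O$, $o$ (as $\e\to0$) are
uniform for $\theta$ in a compact subset of $\Omega$ and $\|\phi\|\le\eta$.
\medskip

Let $\sigma:=2/(n-2)\in(0,1)$, so that $p=1+2\sigma$. Since
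$|\ln(U_j/\rho)|\le C|\ln\e|$ on $\R^n$, we have
\begin{equation}\label{e:ej}
f(U_j)=(\kappa_j+e_j)U_j^p,\qquad
e_j:=K(\rho/U_j)^\e-\kappa_j=K-\kappa_j+O(\e|\ln\e|).
\end{equation}
All errors will be measured by the function $\Theta\ge0$ defined by
\[
\Theta^2:=\sum_j(e_j^2+\e^2)U_j^{p+1}+\sum_{i\ne j}(U_iU_j)^{1+\sigma}.
\]

\begin{lem}\label{l:size}
We have $\|\Theta\|_2=o(\eta)$. For $i\ne j$ and
$r_{ij}:=\mu_i+\mu_j+|a_i-a_j|$,
\[
\frac{\mu_i\mu_j}{r_{ij}^2}\to0,\qquad
\int U_i^pU_j\le C\|U_iU_j\|_{1+\sigma}=o(\e).
\]
\end{lem}

\begin{pf}
The ratio $\mu_i\mu_j/r_{ij}^2$ is $O(\e^{4/n})$ if $i\sim j$. It is
$O(\e^{1/2})$ for the pair formed by $U_0$ and an interior bubble, which occurs
only if $n\ge7$. It is $O(\e)$ in all other cases. By Lemma \ref{l:A1},
\[
\int(U_iU_j)^{1+\sigma}\le C\Big(\frac{\mu_i\mu_j}{r_{ij}^2}\Big)^{n/2}|\ln\e|
=o(\eta^2).
\]
H\"older's inequality and $\eta^{2(n-2)/n}=o(\e)$ give the last assertion.

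For $j\ge1$ we have $|K(a_j+\mu_jw)-\kappa_j|\le C\e(1+|w|^2)$. At a boundary
point this holds because $K$ is Lipschitz and $K(a_j)-\kappa_j=O(d_j^2)=O(\e)$. At
an interior point it holds because $|K(x)-\kappa_j|\le C|x-\bar a_j|^2$. As
$n>4$, the integral $\int(1+|w|^2)^2\delta^{p+1}$ is finite. So \eqref{e:ej} gives
$\int e_j^2U_j^{p+1}=O(\e^2\ln^2\e)=o(\eta^2)$. The same bound is clear for $j=0$.
\end{pf}

\subsection{The linearized operator}

Let $T_jv:=\Gr(pV_jv)$. This operator is self-adjoint on $H$, and it is compact
because $V_j\in L^{n/2}$. Let $P_j$ be the orthogonal projection onto
$\ker(I-T_j)$, and put
\[
\Lin:=I-\sum_jA_j,\qquad A_j:=T_j-P_j .
\]
For $j\ge1$ we have $V_j=\delta_{a_j,\mu_j}^{p-1}$, and the kernel of $I-T_j$ is
spanned by
\[
Z_j^0:=\mu_j\frac{\partial U_j}{\partial\mu_j},\qquad
Z_j^k:=\mu_j\frac{\partial U_j}{\partial a_j^k}\quad(1\le k\le n).
\]
This is the classical non degeneracy of the bubble \cite{R}. Indeed, these $n+1$
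independent functions solve $-\Delta Z=pV_jZ$. For $(a_j,\mu_j)=(0,1)$, to which
we may reduce by scaling, that equation reads $-\Delta_{g_0}(Z/\rho)=nZ/\rho$.
We also record that $|Z_j^k|\le CU_j$, and that $\int U_j^pZ_j^k=0$ because
$\int U_j^{p+1}$ does not depend on $(a_j,\mu_j)$.

The kernel of $I-T_0$ is invariant under reflection, and by hypothesis (c) it
contains no even function but $0$. It therefore consists of odd functions, and
\begin{equation}\label{e:P0}
P_0\phi=0\quad\text{for every even }\phi .
\end{equation}

\begin{pro}\label{p:lin}
For small $\e$ the operator $\Lin$ is invertible on $H$, with
$\|\Lin^{-1}\|\le C$. Its inverse preserves even functions.
\end{pro}

\begin{pf}
Each $I-A_j=(I-T_j)+P_j$ is injective, since the range of $I-T_j$ is orthogonal to
its kernel. By the Fredholm alternative it is invertible. Moreover
$A_j=g_j\hat A_jg_j^{-1}$, where $g_j:=g_{a_j,\mu_j}$ and $\hat A_j$ is a compact
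operator independent of $\e$ and $\theta$. So the norms of $A_j$ and
$(I-A_j)^{-1}$ are constants.

For $i\ne j$ we have $g_i^{-1}g_j=g_{b,\lambda}$, with $b=(a_j-a_i)/\mu_i$ and
$\lambda=\mu_j/\mu_i$. By Lemma \ref{l:size},
$(1+\lambda+|b|)^2/\lambda\to\infty$, and so $|b|+|\ln\lambda|\to\infty$. This
forces $g_{b,\lambda}\to0$ weakly. Indeed, for $v,v'\in C_c^\infty$, the number
$\langle g_{b,\lambda}v,v'\rangle=-\int(g_{b,\lambda}v)\Delta v'$ is
$O(\min(\lambda^{(n+2)/2},\lambda^{(2-n)/2}))$, and it vanishes if $\lambda$ is
bounded and $|b|$ is large. Approximating $\hat A_i$ and $\hat A_j$ by operators
of finite rank, we get
$\|A_iA_j\|=\|\hat A_i\,g_{b,\lambda}\hat A_j\|\to0$. Expanding the product now
gives
\[
\prod_j(I-A_j)=\Lin+o(1)\quad\text{in operator norm}.
\]
The left side has a uniformly bounded inverse, hence so does $\Lin$. Finally, the
reflection permutes the $A_j$ by conjugation, so it commutes with $\Lin$.
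\end{pf}

\section{Asymptotic expansion of the gradient}

\subsection{The remainders}

For $u=W+\phi$ and $i\ge1$ define
\begin{align*}
R&:=f(u)-\sum_j\kappa_jU_j^p-p\sum_jV_j\phi,\\
Q_i&:=f(u)-f(U_i)-pV_i(u-U_i)-\sum_{j\ne i}\kappa_jU_j^p .
\end{align*}
Let $Z$ be one of the $Z_i^k$. Then
$\langle u,Z\rangle=\sum_{j\ne i}\int\kappa_jU_j^pZ+\int pV_iZ\phi$, and we have
the two exact identities
\begin{align}
\nabla I_\e(u)&=\Lin\phi-\Gr R-\sum_jP_j\phi,\label{e:id1}\\
-\langle\nabla I_\e(u),Z\rangle&=\int f(U_i)Z+\sum_{j\ne i}\int pV_iZ\,U_j
+\int Q_iZ .\label{e:id2}
\end{align}

\begin{lem}\label{l:rem}
$\|\Gr R\|=o(\eta)$ and $\int U_i|Q_i|=O(\eta^2)$.
\end{lem}

\begin{pf}
We prove the pointwise bounds
\begin{equation}\label{e:pt}
\begin{aligned}
|R|&\le C\big(W^\sigma\Theta+W^\sigma|\phi|^{1+\sigma}+|\phi|^p\big),\\
U_i|Q_i|&\le C\big(\Theta^2+W^{p-1}\phi^2+|\phi|^{p+1}\big).
\end{aligned}
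\end{equation}
They imply the lemma by Lemma \ref{l:size} and the H\"older and Sobolev
inequalities, since $\|W^\sigma\|_n\le C$,
$\||\phi|^{1+\sigma}\|_2\le C\eta^{1+\sigma}$ and
$\frac1n+\frac12=\frac{n+2}{2n}$.

Fix a point, and let $U_h$ be the largest of the $U_j$ at this point. Write
\[
W=(1+s)U_h,\qquad \phi=\tau U_h,\qquad e:=|e_h|+\e .
\]
Then $s\ge0$ and $e$ are bounded, $U_j\le sU_h$ for $j\ne h$, and
\[
f(u)=(\kappa_h+e_h)\,U_h^p\,(1+s+\tau)_+^{p-\e}.
\]
If $s>0$, the second largest $U_j$ is at least $sU_h/C$. Hence
\begin{equation}\label{e:Th}
U_h^{p+1}\big(e^2+s^{1+\sigma}\big)\le C\Theta^2 .
\end{equation}

If $|\tau|>1$, then $U_i\le|\phi|$ and every term of $R$ and $Q_i$ is
$O(|\phi|^p)$, so \eqref{e:pt} holds. Let $|\tau|\le1$. Taylor's formula gives
\[
U_h^{-p}f(u)=\kappa_h+e_h+p\kappa_h(s+\tau)+O(e^2+s^2+\tau^2).
\]
Substituting this in the definitions, we find
\begin{align*}
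U_h^{-p}R&=O\big(e+s+\tau^2+s^{p-1}|\tau|\big),\\
U_h^{-p}Q_i&=O\big(e^2+s^2+\tau^2+s^p\big)&&\text{if }i=h,\\
U_h^{-p}Q_i&=O\big(e+s+|\tau|+s^{p-1}\big)&&\text{if }i\ne h .
\end{align*}
Now $s^{p-1}|\tau|\le s^p+|\tau|^p$, $1+\sigma\le\min(2,p)$, and $U_i\le sU_h$ in
the last case. Therefore, for every $i$,
\[
|R|\le CU_h^p\big(e+s^{(1+\sigma)/2}+|\tau|^{1+\sigma}\big),\qquad
U_i|Q_i|\le CU_h^{p+1}\big(e^2+s^{1+\sigma}+\tau^2\big).
\]
By \eqref{e:Th}, this gives \eqref{e:pt}.
\end{pf}

\subsection{The leading terms}

For $1\le i\le N$ put
\[
G_{\e,i}^0:=-\frac{\langle\nabla I_\e(W+\phi),Z_i^0\rangle}{\e},\qquad
G_{\e,i}^k:=-\frac{\langle\nabla I_\e(W+\phi),Z_i^k\rangle}{\mu_id_i},
\]
where $1\le k\le n-1$ for a boundary point and $1\le k\le n$ for an interior one.
These numbers form a vector $G_\e(\theta,\phi)$ with as many components as
$\theta$. Let $M_i$ be the Euclidean Hessian at $\bar a_i$ of $K_1$ (boundary
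point) or of $K$ (interior point).

\begin{pro}\label{p:exp}
$G_\e(\theta,\phi)=G(\theta)+o(1)$, where
\begin{align*}
G_i^0(\theta)&=\alpha_i-\beta_it_i\quad\text{(boundary point)},\qquad
G_i^0(\theta)=\alpha_i-\beta_it_i^2\quad\text{(interior point)},\\
\big(G_i^k(\theta)\big)_{k\ge1}&=\gamma_iM_i\xi_i
-\gamma_i'\sum_{j\sim i}(t_it_j)^{\frac{n-2}2}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^n}.
\end{align*}
The constants $\alpha_i,\beta_i,\gamma_i,\gamma_i'$ are positive, and they depend
on $i$ only through the point $\bar a_i$.
\end{pro}

\begin{pf}
It is enough to argue along a sequence $\e\to0$ on which $\theta$ converges. The
last term of \eqref{e:id2} is $O(\eta^2)$ by Lemma \ref{l:rem}, and is negligible
by \eqref{e:scales}. We compute the other two.

\smallskip\noindent
\emph{The first term.} We drop the index $i$. The substitution $x=a+\mu w$ gives
\[
\frac1{p+1-\e}\int K_\e U^{p+1-\e}=\int K_\e(a+\mu w)\,\Gamma_\e(w)\,dw,
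\qquad \Gamma_\e:=c_\e\,\mu^{\e(n-2)/2}\,\delta^{p+1-\e},
\]
where $c_\e$ does not depend on $(a,\mu)$ and tends to a positive limit. Thus
$\Gamma_\e\le C(1+|w|)^{1-2n}$, and $\Gamma_\e$ converges pointwise to a positive
radial function $\Gamma$. Differentiating in $\mu$ and in $a^k$, we obtain
\begin{equation}\label{e:poh}
\begin{aligned}
\frac1\e\int f(U)Z^0&=\int\Big(\frac{n-2}2K_\e(a+\mu w)
+\frac\mu\e\,w\cdot\nabla K_\e(a+\mu w)\Big)\Gamma_\e\,dw,\\
\frac1{\mu d}\int f(U)Z^k&=\int\frac1d\,\partial_kK_\e(a+\mu w)\,\Gamma_\e\,dw .
\end{aligned}
\end{equation}
Here $\nabla K_\e=\rho^\e\nabla K+O(\e)$ and $\e=o(d)$, while $\rho^\e$ is bounded
and tends to $1$ locally uniformly.

At a boundary point $\mu/\e=t$ and $\mu=o(d)$. For $w_n\ne0$ and $k<n$,
\[
w\cdot\nabla K_\e(a+\mu w)\to|w_n|\,\partial_nK(\bar a),\qquad
d^{-1}\partial_kK_\e(a+\mu w)\to(M\xi)_k .
\]
The derivative $\partial_nK(\bar a)$ is taken from above, and it is negative
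because $\partial_\nu K(\bar a)>0$. At an interior point $\mu d/\e=t$ and
\[
d^{-1}\nabla K_\e(a+\mu w)\to M(\xi+tw).
\]
Moreover $\operatorname{tr}M<0$, since at a critical point the Euclidean and
spherical Laplacians have the same sign. In the last two displays the left sides
are $O(1+|w|)$, so dominated convergence applies in \eqref{e:poh}. As $\Gamma$ is
radial, the second line of \eqref{e:poh} tends to $\gamma(M\xi)_k$, with
$\gamma=\int\Gamma$. The first line tends to $G^0(\theta)$, with
$\alpha=\frac{n-2}2\kappa\gamma$ and, in the two respective cases,
\[
\beta=-\partial_nK(\bar a)\int|w_n|\Gamma,\qquad
\beta=-\frac{\operatorname{tr}M}n\int|w|^2\Gamma .
\]

\smallskip\noindent
\emph{The second term.} For $Z=Z_i^0$ it is $O(\sum_{j\ne i}\int U_i^pU_j)=o(\e)$,
by Lemma \ref{l:size}. For $k\ge1$ we have
$pV_iZ_i^k=-\mu_i\kappa_i\,\partial_k(U_i^p)$, so an integration by parts gives
\[
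\frac1{\mu_id_i}\int pV_iZ_i^k\,U_j=\frac{\kappa_i}{d_i}\int U_i^p\,\partial_kU_j .
\]
Suppose first that $j\not\sim i$. Then
$\int U_i^p\partial_kU_j=O(\mu_i^{(n-2)/2})$. For $j=0$ this holds because
$\nabla U_0$ is bounded, and for $j\ge1$ it follows from Lemma \ref{l:A2}. By
\eqref{e:scales} these terms tend to $0$. If $j\sim i$, then
$a_i-a_j=d_i(\xi_i-\xi_j)$ and
$(\mu_i\mu_j)^{(n-2)/2}=d_i^n(t_it_j)^{(n-2)/2}$. Lemma \ref{l:A2} then gives the
term of index $j$ in $G_i^k(\theta)$.
\end{pf}

\section{The Kirchhoff--Routh function and the limiting system}

\begin{pro}\label{p:zero}
The map $G$ has a zero $\bar\theta\in\Omega$ at which $DG$ is invertible.
\end{pro}

\begin{pf}
The component $G_i^0$ depends only on $t_i$ and has a simple zero $\bar t_i>0$,
which is the same for all the bubbles at one point. So $DG$ is block triangular,
and it suffices to find a non degenerate zero of the remaining components, for
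$t=\bar t$, at each blow up point separately.

At a point with one bubble the equation is $M_i\xi_i=0$, and $M_i$ is invertible.
Let $z$ be a point with $q\ge2$ bubbles. The projection is conformal, so $M_i$ is
a positive multiple of the matrix of $D^2K_1(z)$ in an orthonormal basis of
$T_z\partial\Sn_+$. Identify this space with $\R^{n-1}$ by that basis. The
components in question form the gradient of
\[
\frac c2\sum_iD^2K_1(z)(\xi_i,\xi_i)+c'\sum_{i<j}|\xi_i-\xi_j|^{2-n}
=c\lambda^2\,\mathcal F_{z,q}(\xi/\lambda),\qquad\lambda:=(c'/c)^{1/n},
\]
for some $c,c'>0$. This function has a non degenerate critical point by
hypothesis (a).
\end{pf}

\section{Proof of the main results}

Theorem \ref{t:one} is a special case of Theorem \ref{t:all}, which we now prove.

\subsection*{Existence}

Let $J:=DG(\bar\theta)$. Choose a closed ball $B\subset\Omega$, of center
$\bar\theta$ and radius $r_0>0$, on which
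$|\theta-J^{-1}G(\theta)-\bar\theta|\le r_0/2$. On the closed convex set
\[
X:=B\times\{\phi\in H:\ \phi\text{ even},\ \|\phi\|\le\eta\}
\]
consider the map
\[
\Phi(\theta,\phi):=\big(\theta-J^{-1}G_\e(\theta,\phi),\ \Lin^{-1}\Gr R\big).
\]
For small $\e$, its first component lies in $B$ by Proposition \ref{p:exp}. Its
second component is even and has norm $o(\eta)$, by Proposition \ref{p:lin} and
Lemma \ref{l:rem}. So $\Phi(X)\subset X$.

Fix such an $\e$. The functions $W$, $Z_j^k$ and the compact operators $T_j$,
$P_j$ depend continuously on $\theta$ in norm, and
$\Gr R=\Gr f(W+\phi)-W-\sum T_j\phi$. Hence $\Phi$ is continuous and has
relatively compact image. By Schauder's theorem it has a fixed point
$(\theta,\phi)$. Put $u:=W+\phi$.

Since $\Lin\phi=\Gr R$, formulas \eqref{e:id1} and \eqref{e:P0} show that
$\nabla I_\e(u)$ is a linear combination of the $Z_j^k$, with $j\ge1$ and
$0\le k\le n$. It is also orthogonal to all of them. For those which occur in the
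definition of $G_\e$, this is the equation $G_\e(\theta,\phi)=0$. Each of the
others is odd or is, up to sign, the mirror image of one of these, and
$\nabla I_\e(u)$ is even. Therefore $\nabla I_\e(u)=0$. As $\|W\|$ is bounded
below and $\|\phi\|\to0$, we have $u\ne0$. So $u_\e:=u/\rho$ solves
$(\mathcal P_\e)$.

\subsection*{Weak limit and energy}

We have $\phi\to0$, and $U_j\rightharpoonup0$ for $j\ge1$. Hence
$u_\e\rightharpoonup\omega$. Next,
$0\le W^{p+1}-\sum U_j^{p+1}\le C\sum_{i\ne j}U_i^pU_j$, so
$u^{p+1}-\sum U_j^{p+1}\to0$ in $L^1$ by Lemma \ref{l:size}. For $j\ge1$ the
measure $KU_j^{p+1}dx$ concentrates at $\bar a_j$, with limiting mass
$2S_n\kappa_j^{-(n-2)/2}$. At a boundary point, half of this mass lies in
$\{x_n>0\}$, by symmetry. The contribution of $U_0$ to a ball of radius $r$ tends
to $0$ with $r$. This proves the two energy formulas.

\subsection*{Morse index}

Consider the bilinear form
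$\mathcal B(v,v'):=\langle v,v'\rangle-\int f'(u)vv'$. On even functions it is
twice the second variation at $u_\e$ on $\Sn_+$. Since
$0\le f'(u)\le C(\rho+u)^{p-1}$, the function $f'(u)$ is bounded in $L^{n/2}$. So
$\mathcal B$ is uniformly bounded, and Lemma \ref{l:size} gives
$\langle U_i,U_j\rangle=o(1)$ and $\mathcal B(U_i,U_j)=o(1)$ for $i\ne j$. The
equation and the identity $uf'(u)=(p-\e)f(u)$ give
$\mathcal B(u,v)=(1-p+\e)\langle u,v\rangle$ for all $v$. Consequently
\[
\mathcal B(U_i,U_i)=\mathcal B(u,U_i)+o(1)=(1-p)\|U_i\|^2+o(1),
\]
where $\|U_i\|$ is a positive constant. Thus the matrix
$(\mathcal B(U_i,U_j))_{i,j\ge1}$ is negative definite for small $\e$. The even
combinations of $U_1,\dots,U_{N+\ell}$ therefore form a space of dimension $N$ on
which $\mathcal B$ is negative definite. This completes the proof.
\hfill\rule{2mm}{2mm}

\section{Appendix}

\begin{lem}\label{l:A1}
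For $i\ne j$ and $r:=\mu_i+\mu_j+|a_i-a_j|$,
\[
\int(U_iU_j)^{n/(n-2)}\le C(\mu_i\mu_j)^{n/2}\,r^{-n}\,|\ln\e| .
\]
\end{lem}

\begin{pf}
Put $s_j(x):=\mu_j+|x-a_j|$. For every index, including $0$, we have
$U_j^{n/(n-2)}\le C\mu_j^{n/2}s_j^{-n}$. Since $s_i+s_j\ge r$, we have
$3s_j\ge r+s_i$ on the set where $s_i\le s_j$. The integral of $(s_is_j)^{-n}$
over this set is thus at most
\[
C\int\frac{dx}{(\mu_i+|x|)^n(r+|x|)^n}
\le\frac C{r^n}\Big(1+\ln\frac r{\mu_i}\Big)\le\frac{C|\ln\e|}{r^n}.
\]
The set where $s_j\le s_i$ is treated by exchanging $i$ and $j$.
\end{pf}

\begin{lem}\label{l:A2}
Let $r:=|a-a'|>0$ and $b:=(a-a')/r$. There is a constant $c_n>0$ such that, as
$(\mu+\mu')/r\to0$,
\[
\int\delta_{a,\mu}^p\,\nabla\delta_{a',\mu'}
=-c_n\,(\mu\mu')^{(n-2)/2}\,r^{1-n}\,\big(b+o(1)\big).
\]
\end{lem}

\begin{pf}
Put $s:=\mu/r$ and $s':=\mu'/r$. After the substitution $x=a+rw$, the integral
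equals $-(n-2)c_0^{p+1}(\mu\mu')^{(n-2)/2}r^{1-n}$ times
\[
\int\frac{s^2}{(s^2+|w|^2)^{(n+2)/2}}\cdot\frac{w+b}{(s'^2+|w+b|^2)^{n/2}}\,dw .
\]
On $\{|w|\ge1/2\}$ the integrand is bounded by $s^2|w|^{-n-2}|w+b|^{1-n}$, whose
integral over this set is $O(s^2)$. On $\{|w|\le1/2\}$ the second factor is
$b+O(|w|+s'^2)$. The first factor has a total mass independent of $s$, and it
concentrates at $0$ as $s\to0$. The lemma follows.
\end{pf}

\end{document}
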